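\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\ASreg}{ASreg}
\DeclareMathOperator{\sdeg}{sup.deg}
\DeclareMathOperator{\ideg}{inf.deg}
\DeclareMathOperator{\D}{D}

\begin{document}
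\title[Numerical AS-regularity]{Numerical AS-regularity over arbitrary positively graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a ring-indecomposable locally finite $\mathbb N$-graded algebra with $A_0$ semisimple. We prove that the numerical AS-regularity of $A$ vanishes on both sides if and only if $A$ is AS-regular with equal Gorenstein parameters. This removes the noetherian hypothesis, the balanced dualizing complex and the Auslander-Buchsbaum formula from a theorem of Wu and Yi. More generally, for any $A_0$, vanishing of the weighted AS-regularity forces AS-regularity for every weight smaller than twice the initial degree of the radical, and this bound is optimal. For connected graded algebras every real weight works, which answers a question of Kirkman, Won and Zhang.

We also determine the noetherian Cohen-Macaulay algebras with a balanced dualizing complex whose unweighted AS-regularity is zero, with no condition on $A_0$.
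\end{abstract}

\maketitle

\section{Introduction}
Over a standard graded polynomial algebra, the Castelnuovo-Mumford regularity of a finitely generated module can be computed either from local cohomology or from the minimal free resolution. This is a theorem of Eisenbud and Goto \cite{EG}, and R\"omer \cite{R} showed that it singles out polynomial algebras among commutative standard graded algebras. In the noncommutative setting, J\o rgensen \cite{Jo} compared the two regularities by a pair of inequalities, and Dong and Wu \cite{DW} proved that they always agree exactly for Koszul Artin-Schelter (AS) regular algebras.

Kirkman, Won and Zhang \cite{KWZ1} then introduced the number $\ASreg(A)=\CMreg(A)+\Torreg(k)$. For a noetherian connected graded algebra with a balanced dualizing complex, they proved that it is zero precisely when $A$ is AS-regular. In \cite[Theorem 0.6]{KWZ2} they obtained the same criterion for a weighted invariant $\ASreg_\xi(A)$ with $\xi\leqslant1$, and asked whether the restriction on $\xi$ can be dropped.

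Wu and Yi \cite[Theorem 6.10]{WY1} passed to locally finite $\mathbb N$-graded algebras. They proved that $\ASreg(A)=0$ if and only if $A$ is AS-regular with equal Gorenstein parameters, under four assumptions: $A$ is noetherian, $A$ has a balanced dualizing complex, $A_0$ is semisimple, and the Auslander-Buchsbaum formula holds on both sides. Their recent paper \cite[Theorem 1.10]{WY2} treats the weights $\xi\leqslant1$ under the same assumptions, and dispenses with the last one for $\xi\ll0$.

In this paper $A$ is any locally finite $\mathbb N$-graded algebra over a field $k$, with graded Jacobson radical $J$, and $S=A/J$. Put
$$\delta=\ideg(J),\qquad a_p=\sdeg R^p\Gamma_A(A),\qquad t_p=\sdeg\Tor_p^A(S,S).$$
Thus $\delta\geqslant1$ if $A_0$ is semisimple, and $\delta=0$ otherwise.

\begin{definition}[\cite{KWZ2,WY2}]
For $\xi\in\mathbb R$, let
$$\CMreg_\xi(A)=\sup_p\{a_p+\xi p\},\qquad \Torreg_\xi(S)=\sup_p\{t_p-\xi p\}.$$
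If $R\Gamma_A(A)\neq0$, let $\ASreg_\xi(A)=\CMreg_\xi(A)+\Torreg_\xi(S)$. The subscript is omitted when $\xi=1$.
\end{definition}

The equation $\ASreg_\xi(A)=0$ is understood to include $R\Gamma_A(A)\neq0$. The right-hand invariant is $\ASreg_\xi(A^o)$. The two agree in the presence of a balanced dualizing complex. Our main result is the following.

\begin{theorem}[Theorem \ref{main}, Examples \ref{ex-matrix} and \ref{ex-zero}]\label{intro-main}
Suppose that $A$ is ring-indecomposable and $\xi<2\delta$. Then the following are equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-regular with equal Gorenstein parameters, and $\xi\leqslant\delta$.
\item[(2)] $\ASreg_\xi(A)=\ASreg_\xi(A^o)=0$.
\end{itemize}
If $A_0$ is semisimple and $A$ is right noetherian, then the condition on $A^o$ can be omitted. For every value of $\delta\in\mathbb N$, the equivalence fails at $\xi=2\delta$.
\end{theorem}

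For $\xi=1$ and $A_0$ semisimple, this is the theorem of Wu and Yi without its other three assumptions. For $\xi<0$ all four assumptions disappear. Products of algebras are treated in Corollary \ref{products}.

For connected graded algebras, one homological degree is enough and the weight plays no role. This answers the question in \cite{KWZ2} affirmatively.

\begin{theorem}[Theorem \ref{connected}]\label{intro-connected}
Suppose that $A$ is connected graded and $s=\depth A$ is finite. Then $A$ is AS-regular if and only if $a_s+t_s=0$. If $A$ is not AS-regular, then
$$\ASreg_\xi(A)\geqslant a_s+t_s\geqslant\delta\quad\text{for every }\xi\in\mathbb R.$$
\end{theorem}

By regrading, \cite[Theorem 1.16]{WY1} also reaches the AS-regular algebras whose average Gorenstein parameter is an integer. Theorem \ref{vertexwise} below gives a numerical characterization of all AS-regular algebras with $A_0$ semisimple, whatever their parameters.

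When $A_0$ is not semisimple, the unweighted equation $\ASreg(A)=0$ does not imply AS-regularity. For Cohen-Macaulay (CM) algebras it expresses a regularity relative to $A_0$.

\begin{theorem}[Theorem \ref{relative}]
Suppose that $A$ is noetherian and has a balanced dualizing complex. Then the following are equivalent.
\begin{itemize}
\item[(1)] $A$ is a CM-algebra of dimension $d$ and $\ASreg(A)=0$.
\item[(2)] $A$ is projective over $A_0$ on both sides, $\pdim_AA_0<\infty$, and $R\gHom_A(A_0,A)\cong U[-d]$ for an invertible $A_0$-bimodule $U$ concentrated in one degree.
\end{itemize}
\end{theorem}

The CM condition is needed here (Example \ref{ex-nonCM}). We do not classify the non-CM algebras with $A_0$ not semisimple and $\ASreg(A)=0$.

The earlier proofs rest on the dualizing complex. We work instead with the first nonzero module $\gExt^s_A(T,A)$ of a simple module $T$. A degree count shows that it splits off an Auslander-Bridger transpose \cite{AB}, and this forces the resolution of $T$ to stop. A commutative relative of this argument is Dutta's theorem \cite{Du} that a local ring is regular if some syzygy of its residue field has a nonzero free summand.

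\section{Preliminaries}
\subsection{Notations}
Modules are graded left modules, and right modules are modules over $A^o$. The shifts are $M(\ell)_m=M_{m+\ell}$ and $X[\ell]^i=X^{i+\ell}$. The functors $\gHom$ and $\gExt$ collect the maps of all degrees, and $\D=\gHom_k(-,k)$. For a graded vector space $M$, $\sdeg M$ and $\ideg M$ are the supremum and infimum of the degrees in which $M$ is nonzero, with $\sdeg0=-\infty$. All our statements are trivial if $J=0$, so we assume $J\neq0$.

Let $S_1,\dots,S_n$ represent the simple modules concentrated in degree zero. Let $Ae_i$ be the projective cover of $S_i$, and let $S_i'=\D(S_i)$ be the top of $e_iA$. Adjunction gives
\begin{equation}\label{tor-ext}
\D\Tor_p^A(S_j',M)\cong\gExt^p_A(M,S_j).
\end{equation}

A locally finite bounded-below module $M$ has a minimal projective resolution $F_\bullet$ with locally finite terms. The number $t_p(M):=\sdeg\Tor_p^A(S,M)$ is the supremum of the degrees of the minimal generators of $F_p$. So $F_p$ is finitely generated if and only if $t_p(M)<\infty$. We put $\Torreg(M)=\sup_p\{t_p(M)-p\}$.

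A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules. We write $X^*=R\gHom_A(X,A)$, and use the same notation over $A^o$. The functor $(-)^*$ is a duality on perfect complexes. In particular, a nonzero perfect complex has a nonzero dual.

Write $i\to j$ if $\gExt^1_A(S_i,S_j)\neq0$. Let $I\subseteq\{1,\dots,n\}$ be closed under arrows, and let $i\in I$. Induction on the radical layers shows that the composition factors of $Ae_i$ are shifts of the $S_j$ with $j\in I$. Hence only the $Ae_j$ with $j\in I$ occur in the minimal resolution of $S_i$. It follows that the connected components of this quiver correspond to the ring-indecomposable factors of $A$.

\subsection{Local cohomology and depth}
Let $\Gamma_A(M)$ be the submodule of elements killed by some $A_{\geqslant m}$, so that $R^p\Gamma_A(M)=\varinjlim_m\gExt^p_A(A/A_{\geqslant m},M)$. Put
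$$a_p(M)=\sdeg R^p\Gamma_A(M),\qquad b_p(M)=\sdeg\gExt^p_A(S,M),\qquad b_p=b_p(A).$$
Then $\CMreg(M)=\sup_p\{a_p(M)+p\}$, and $\depth M$ is the least $p$ with $\gExt^p_A(S,M)\neq0$. The next lemma is a degreewise form of \cite[Theorem 3.16]{WY1} which needs no dualizing complex.

\begin{lemma}\label{socle}
For every module $M$ and every $p\geqslant0$,
$$a_p(M)\leqslant b_p(M)\leqslant\max\{a_p(M),\,b_{p-1}(M)-\delta\}.$$
In particular, $R\Gamma_A(M)\neq0$ if and only if $s=\depth M$ is finite, and then $a_s(M)=b_s(M)$.
\end{lemma}
\begin{proof}
Let $(I^\bullet,\partial)$ be a minimal injective resolution of $M$. Then $\partial$ kills the socles, and $\gExt^p_A(S,M)=\soc I^p$. A nonzero element of $\Gamma_A(I^p)$ of degree $m$ generates a finite-dimensional submodule, whose socle lies in degrees $\geqslant m$. This proves the first inequality.

Let $0\neq u\in\soc I^p$ have degree $m$. If its class in $R^p\Gamma_A(M)$ is nonzero, then $m\leqslant a_p(M)$. Otherwise $u=\partial v$ for some $v\in\Gamma_A(I^{p-1})_m$, and $v$ is not in the socle. So $Jv$ is a nonzero finite-dimensional submodule lying in degrees $\geqslant m+\delta$. Its socle is nonzero, whence $m+\delta\leqslant b_{p-1}(M)$.
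\end{proof}

\begin{corollary}\label{nonneg}
If $s=\depth A$ is finite, then $\ASreg_\xi(A)\geqslant a_s+t_s\geqslant0$ for all $\xi\in\mathbb R$.
\end{corollary}
\begin{proof}
The first inequality comes from $a_s+t_s=(a_s+\xi s)+(t_s-\xi s)$. If $F_\bullet$ is the minimal resolution of $S$, then $\gHom_A(F_s,A)$ lies in degrees $\geqslant-t_s$. Hence $a_s=b_s\geqslant-t_s$.
\end{proof}

\subsection{Positively graded AS-regular algebras}
The following observation is familiar in the connected case (compare \cite[Proposition 3.1]{SZ}).

\begin{lemma}\label{fg}
Let $F_\bullet$ be the minimal resolution of a simple module $T$. If $F_{p+1}$ is finitely generated and $\gExt^p_A(T,A)$ is bounded below, then $F_p$ is finitely generated.
\end{lemma}
\begin{proof}
The image of $F_{p+1}$ lies in a finitely generated summand of $F_p$. If $F_p$ is not finitely generated, a complement has summands $Ae_j(-m)$ with $m$ arbitrarily large. The projection onto such a summand is a cocycle of degree $-m$. It is not a coboundary, since coboundaries take values in $J$.
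\end{proof}

\begin{definition}
We say that $S_i$ is \emph{AS-simple} if it is perfect and
$$S_i^*\cong S'_{\sigma(i)}(\ell_i)[-d_i]$$
for some index $\sigma(i)$ and integers $\ell_i,d_i$. The algebra $A$ is \emph{AS-regular of dimension $d$} if $\gldim A=d$ and, for all $i$, $\gExt^p_A(S_i,A)$ is zero for $p\neq d$ and simple for $p=d$.
\end{definition}

Suppose that $S_i$ is AS-simple. Dualizing its minimal resolution gives the minimal resolution of $S'_{\sigma(i)}(\ell_i)$. So $\pdim S_i=d_i$ and $t_{d_i}(S_i)=\ell_i$. Since $(-)^*$ is a duality, $\sigma$ is injective on the set of AS-simple indices.

By Lemma \ref{fg}, $A$ is AS-regular of dimension $d$ if and only if every $S_i$ is AS-simple with $d_i=d$. The $\ell_i$ are then its \emph{Gorenstein parameters}, $\sigma$ is a permutation, and $A^o$ is AS-regular with the same parameters. For noetherian algebras this is the notion used in \cite{WY1}. No growth condition is imposed. For noetherian connected algebras, finite GK-dimension is automatic by \cite{SZ}.

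\begin{lemma}\label{blocks}
If $A$ is ring-indecomposable and every $S_i$ is AS-simple, then $A$ is AS-regular.
\end{lemma}
\begin{proof}
We must show that $i\to j$ implies $d_i=d_j$. Up to internal shifts, there are isomorphisms
\begin{align}
\gExt^p_A(S_i,S_j)&\cong\gExt^{p+d_j-d_i}_{A^o}(S'_{\sigma(j)},S'_{\sigma(i)}),\label{d1}\\
\gExt^p_A(S_i,S_j)&\cong\Tor^A_{d_i-p}(S'_{\sigma(i)},S_j)\cong\D\gExt_A^{d_i-p}(S_j,S_{\sigma(i)}).\label{d2}
\end{align}
The first comes from the duality $(-)^*$. The second comes from $R\gHom_A(S_i,S_j)\cong S_i^*\otimes^L_AS_j$ and \eqref{tor-ext}.

If $i\to j$ and $i\neq j$, then \eqref{d1} gives $1+d_j-d_i\geqslant1$. So $d_i$ does not decrease along arrows. Consequently $d_i\leqslant d_j$ whenever some $\gExt^p_A(S_i,S_j)$ is nonzero. Taking $j=i$ and $p=0$ in \eqref{d2}, we get $d_i\leqslant d_{\sigma(i)}$. Equality holds because $\sigma$ has finite order. Finally, if $i\to j$, then \eqref{d2} gives $d_j\leqslant d_{\sigma(i)}=d_i$.
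\end{proof}

The next computation extends \cite[Remark 2.6(3)]{KWZ2}.

\begin{proposition}\label{value}
Let $A$ be AS-regular of dimension $d$. If $\xi\leqslant\delta$, then
$$\Torreg_\xi(S)=\max_i\ell_i-\xi d,\qquad\ASreg_\xi(A)=\max_i\ell_i-\min_i\ell_i.$$
If $\xi>\delta$, then $\ASreg_\xi(A)\geqslant\xi-\delta>0$.
\end{proposition}
\begin{proof}
By Lemma \ref{socle}, $\CMreg_\xi(A)=\xi d-\min_i\ell_i$. Let $u_{i,q}$ be the initial degree of the $q$th term of the minimal resolution of $S'_{\sigma(i)}$. Then $t_{d-q}(S_i)=\ell_i-u_{i,q}$, so
$$\Torreg_\xi(S)=\max_{i,q}\{\ell_i-\xi d+\xi q-u_{i,q}\}.$$
Now use that $u_{i,0}=0$, that $u_{i,q}\geqslant q\delta$, and that $u_{i,1}=\delta$ for some $i$.
\end{proof}

\section{Homological regularities of simple modules}
We first give a criterion for a minimal resolution to stop.

\begin{lemma}\label{split}
Let $M$ be a finitely generated module with minimal resolution $F_\bullet$. Suppose that $F_0,\dots,F_s$ are finitely generated and $\gExt^p_A(M,A)=0$ for $p<s$. Put
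$$E=\gExt^s_A(M,A)\ \subseteq\ C=\coker(F_{s-1}^*\to F_s^*),$$
where $F_{-1}=0$. If this inclusion of right modules splits, then $M=M'\oplus M''$, where $M'$ is perfect, $(M')^*\cong E[-s]$ and $\gExt^s_A(M'',A)=0$.
\end{lemma}
\begin{proof}
Write $C=E\oplus C''$. The complex $0\to F_0^*\to\cdots\to F_s^*$ is a minimal projective resolution of $C$. So it is a direct sum $G'\oplus G''$ of resolutions of $E$ and $C''$. For $p\leqslant s$, let $F_p'$ and $F_p''$ be the submodules of $F_p$ annihilated by $G''$ and by $G'$ respectively. Then $F_p=F_p'\oplus F_p''$, compatibly with the differentials, and $G'=(F')^*$.

The elements of $G'$ in $F_s^*$ map to $E$, so they are cocycles. This means that the image of $F_{s+1}$ lies in $F_s''$. Putting $F_p'=0$ and $F_p''=F_p$ for $p>s$, we obtain a decomposition of the whole complex $F_\bullet$. Take $M'=H_0(F')$ and $M''=H_0(F'')$. Then $(M')^*\cong E[-s]$, and $\gExt^s_A(M'',A)=E\cap C''=0$.
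\end{proof}

\begin{definition}
The \emph{grade} of a simple module $T$ is the least $s$ such that $\gExt^s_A(T,A)\neq0$. If it is finite, put
$$\theta(T)=\sdeg\gExt^s_A(T,A)+t_s(T).$$
\end{definition}

\begin{proposition}\label{key}
Suppose that $A_0$ is semisimple and $T=S_i$ has finite grade. If $T$ is AS-simple, then $\theta(T)=0$. Otherwise $\theta(T)\geqslant\delta$.
\end{proposition}
\begin{proof}
If $T$ is AS-simple, then $\theta(T)=-\ell_i+\ell_i=0$. Conversely, assume $\theta(T)<\delta$. Let $s$ be the grade of $T$, let $F_\bullet$ be its minimal resolution, and put $t=t_s(T)$. Then $t<\infty$, so $F_s$ is finitely generated. By Lemma \ref{fg}, so are $F_{s-1},\dots,F_0$.

Define $E\subseteq C$ as in Lemma \ref{split}. The module $C$ lies in degrees $\geqslant-t$, so $CJ$ lies in degrees $\geqslant\delta-t$. On the other hand, $\sdeg E=\theta(T)-t<\delta-t$. Hence $E\cap CJ=0$, and $E$ embeds in the semisimple module $C/CJ$. Therefore $E$ is semisimple and the inclusion $E\subseteq C$ splits.

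Since $T$ is simple and $E\neq0$, Lemma \ref{split} shows that $T$ is perfect and $T^*\cong E[-s]$. By duality $E$ is indecomposable, and so it is simple.
\end{proof}

\begin{theorem}\label{vertexwise}
Suppose that $A_0$ is semisimple. Then $A$ is a finite product of AS-regular algebras if and only if every $S_i$ has finite grade and $\theta(S_i)=0$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{key} and Lemma \ref{blocks} to each ring-indecomposable factor.
\end{proof}

For example, the path algebra of an oriented $2$-cycle with arrows of degrees $1$ and $2$ is AS-regular with average Gorenstein parameter $3/2$. It is detected by Theorem \ref{vertexwise}, but lies outside the scope of \cite[Theorem 1.16]{WY1}.

\section{Numerical Artin-Schelter regularities}
\subsection{Connected graded algebras}

\begin{theorem}\label{connected}
Suppose that $A$ is connected graded and $s=\depth A$ is finite.
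\begin{itemize}
\item[(1)] If $A$ is AS-regular, then $a_s+t_s=0$.
\item[(2)] If $A$ is not AS-regular, then $\ASreg_\xi(A)\geqslant a_s+t_s\geqslant\delta$ for all $\xi\in\mathbb R$.
\item[(3)] For $\xi\in\mathbb R$, $\ASreg_\xi(A)=0$ if and only if $A$ is AS-regular and $\xi\leqslant\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
The grade of $k$ is $s$, and $\theta(k)=a_s+t_s$ by Lemma \ref{socle}. Also $A$ is AS-regular if and only if $k$ is AS-simple. So (1) and (2) follow from Proposition \ref{key} and Corollary \ref{nonneg}. Part (3) follows from (2) and Proposition \ref{value}.
\end{proof}

The bound in (2) is attained. If $A=k[x]/(x^2)$ with $\deg x=\delta$, then $\ASreg_\xi(A)=\delta$ for all $\xi\geqslant\delta$.

\subsection{Positively graded algebras}

\begin{theorem}\label{main}
Suppose that $A$ is ring-indecomposable and $\xi<2\delta$. Then the following are equivalent.
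\begin{itemize}
\item[(1)] $A$ is AS-regular with equal Gorenstein parameters, and $\xi\leqslant\delta$.
\item[(2)] $\ASreg_\xi(A)=\ASreg_\xi(A^o)=0$.
\end{itemize}
If $A_0$ is semisimple and $A$ is right noetherian, they are also equivalent to
\begin{itemize}
\item[(3)] $\ASreg_\xi(A)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{value} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial. For the remaining implications it suffices to show that every $S_i$ is AS-simple. Indeed, $A$ is then AS-regular by Lemma \ref{blocks}, and Proposition \ref{value} gives the rest of (1). Put $c=\Torreg_\xi(S)$. The equation $\ASreg_\xi(A)=0$ implies
\begin{equation}\label{bounds}
t_p\leqslant c+\xi p,\qquad a_p\leqslant-c-\xi p\qquad\text{for all }p.
\end{equation}
In Steps 1--3 we assume that $A_0$ is semisimple.

\smallskip
\emph{Step 1. If $S_i$ has finite grade $q$, then it is AS-simple and $\ell_i=c+\xi q$.}

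We use induction on $q$. The simple modules of grade less than $q$ are AS-simple by induction. So only those of grade exactly $q-1$ contribute to $\gExt^{q-1}_A(S,A)$, and $b_{q-1}\leqslant-c-\xi(q-1)$. By Lemma \ref{socle} and \eqref{bounds},
$$\theta(S_i)\leqslant b_q+t_q\leqslant\max\{0,\,\xi-\delta\}<\delta.$$
By Proposition \ref{key}, $S_i$ is AS-simple. Moreover $\ell_i=t_q(S_i)\leqslant c+\xi q$.

Let $j=\sigma(i)$. If $S_m$ has grade less than $q$, then $\sigma(m)\neq j$, so $R\gHom_A(S_m,Ae_j)=S_m^*e_j=0$. Hence $\depth Ae_j=q$. Applying Lemma \ref{socle} to $Ae_j$ gives
$$-\ell_i\leqslant b_q(Ae_j)=a_q(Ae_j)\leqslant a_q\leqslant-c-\xi q.$$
This completes the induction.

\smallskip
Let $G$ be the set of indices $i$ such that $S_i$ has finite grade, and let $N$ be its complement. Then $G\neq\emptyset$, since $R\Gamma_A(A)\neq0$. For $m\in N$ we have $S_m^*=0$, so $R\gHom_A(S_m,X)=0$ for every perfect $X$. By Step 1 and \eqref{tor-ext},
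\begin{equation}\label{orth}
\Tor^A_p(S_i',S_m)=0\qquad\text{for all }i\in G,\ m\in N,\ p\geqslant0.
\end{equation}
In particular, there is no arrow from $N$ to $G$. We show that there is no arrow from $G$ to $N$ either. Since $A$ is ring-indecomposable, this will give $N=\emptyset$.

\smallskip
\emph{Step 2. Assume (2).} Let $G'$ be the set of $i$ such that $S_i'$ has finite grade. Let $i\in G$. By \eqref{orth}, only the perfect modules $S_g$ with $g\in G$ contribute to $\bigoplus_p\Tor^A_p(S_i',S)$, so this space is finite-dimensional. Thus $S_i'$ is perfect, and $i\in G'$. By symmetry, $G=G'$. The right-hand version of \eqref{orth} now says that $\Tor^A_p(S_m',S_i)=0$ for $i\in G$ and $m\in N$. So there is no arrow from $G$ to $N$.

\smallskip
\emph{Step 3. Assume (3), with $A$ right noetherian.} Let $e$ be the sum of the central idempotents of $A_0$ belonging to $G$. Since $N$ is closed under arrows, $eA(1-e)=0$. So $Ae$ is a two-sided ideal. Put $\bar A=A/Ae$. Then $\bar Ae_j=0$ for $j\in G$, and $\bar Ae_j\cong Ae_j$ for $j\in N$.

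Let $i\in G$, let $F_\bullet$ be the minimal resolution of $S_i$, and put $Y=\bar A\otimes_AF_\bullet$. This is a bounded minimal complex of finitely generated projective $A$-modules. Its homology modules $\Tor^A_p(\bar A,S_i)$ are finite-dimensional, because $\bar A$ has a resolution by finitely generated projective right modules. Their composition factors belong to $N$. Hence $Y^*$ is acyclic, and so is the perfect complex $Y$. By minimality, $Y=0$. Thus no $Ae_m$ with $m\in N$ occurs in $F_\bullet$, and there is no arrow from $G$ to $N$.

\smallskip
\emph{Step 4. Assume (2), with $A_0$ not semisimple.} Now $\delta=0$ and $\xi<0$. By \eqref{bounds}, $\bigoplus_p\Tor^A_p(S,S)$ is finite-dimensional, so all simple left and right modules are perfect. Lemma \ref{socle} and induction give $b_p\leqslant-c-\xi p$. On the other hand, $\gExt^p_A(S,A)$ lies in degrees $\geqslant-t_p\geqslant-c-\xi p$.

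Call a complex $X$ \emph{pure of weight $w$} if its total cohomology is finite-dimensional and $H^p(X)_m\neq0$ implies $m+\xi p=w$. We have shown that each $S_i^*$ is pure of weight $-c$. By symmetry, so is each $(S_i')^*$. All these complexes are nonzero.

A pure complex $X$ of weight $w$ is built by triangles from the composition factors of its cohomology, suitably shifted. The duals of these pieces are nonzero and pure of weight $-c-w$. In the long exact sequences of the dual triangles all connecting maps vanish, since they change the weight by $\xi\neq0$. Hence the total cohomology of $X^*$ has length at least that of $X$. Take $X=S_i^*$, so that $X^*\cong S_i$. Then the cohomology of $S_i^*$ has length one, and $S_i$ is AS-simple.
\end{proof}

\begin{corollary}\label{products}
Suppose that $A$ is noetherian with a balanced dualizing complex and $A_0$ is semisimple. Then $\ASreg(A)=0$ if and only if $A=A^{(1)}\times\cdots\times A^{(r)}$, where each $A^{(j)}$ is AS-regular of some dimension $d^{(j)}$ with all Gorenstein parameters equal to some $\ell^{(j)}$, and $\ell^{(j)}-d^{(j)}$ does not depend on $j$.
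\end{corollary}
\begin{proof}
Each ring-indecomposable factor has a balanced dualizing complex, so its local cohomology is nonzero. By Corollary \ref{nonneg}, its AS-regularity is nonnegative. Both $\CMreg(A)$ and $\Torreg(S)$ are the maxima of the corresponding numbers for the factors. So $\ASreg(A)=0$ if and only if all factors have AS-regularity zero and the same Tor-regularity. Now apply Theorem \ref{main} and Proposition \ref{value}.
\end{proof}

The Auslander-Buchsbaum formula, applied to the projective modules $A^{(j)}$, forces all $d^{(j)}$ to be equal. Thus its only role in \cite[Theorem 6.10]{WY1} is to exclude products such as $k\times k[x]$.

\subsection{Optimality of the range of weights}

\begin{example}\label{ex-matrix}
Let $C=k[x,y]$ with $\deg x=\deg y=3$, let $\mathfrak m=(x,y)$, and let
$$A=\begin{pmatrix}C&\mathfrak m(2)\\ C(-2)&C\end{pmatrix}.$$
This is a prime algebra, finite over its center $C$, with $A_0=k\times k$ and $\delta=1$. We have $Je_1\cong Ae_2(-2)$ and $Je_2\cong\mathfrak mAe_1(2)$. Since $Ae_1$ is free over $C$, the minimal resolutions of the simple modules are
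\begin{gather*}
0\to Ae_2(-2)\to Ae_1\to S_1\to0,\\
0\to Ae_1(-4)\to Ae_1(-1)^{\oplus2}\to Ae_2\to S_2\to0.
\end{gather*}
So $(t_0,t_1,t_2)=(0,2,4)$. Local cohomology on either side can be computed over $C$. It is nonzero only for $p=1,2$, with $a_1=-2$ and $a_2=-4$. Therefore $\ASreg_2(A)=\ASreg_2(A^o)=0$. But $A$ is not AS-regular, as $\pdim S_1\neq\pdim S_2$.

Multiplying all degrees by a positive integer gives an example with $\xi=2\delta$ for every $\delta\geqslant1$. Since $a_1+t_1=0$, the example also shows that Theorem \ref{connected} needs $A$ to be connected.
\end{example}

\begin{example}\label{ex-zero}
Let $A=A_0=k[\varepsilon]/(\varepsilon^2)$. Then $\delta=0$ and $\ASreg_\xi(A)=0$ for every $\xi\geqslant0$, but $\gldim A=\infty$.
\end{example}

\noindent{\bf Question}: Can the condition on $A^o$ in Theorem \ref{main}(2) always be omitted?

\section{Relationship between AS-regularity and regularity over $A_0$}
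In this section $\xi=1$, $\Lambda=A_0=A/A_{\geqslant1}$ is arbitrary, and $A$ is noetherian with a balanced dualizing complex. We say that $A$ is a CM-algebra of dimension $d$ if $H:=R^d\Gamma_A(A)$ is its only nonzero local cohomology module. We use the following known facts and their right-hand versions.
\begin{itemize}
\item[(a)] $\Gamma_A$ preserves injective modules, and $R\Gamma_A(A)\cong R\Gamma_{A^o}(A)$ as complexes of bimodules \cite[Corollary 4.8]{VdB}, \cite[Lemmas 2.3 and 2.10]{WY1}.
\item[(b)] If $A$ is CM of dimension $d$, then $R^q\Gamma_A(M)\cong\Tor^A_{d-q}(H,M)$ as $A$-modules, naturally in the finitely generated module $M$. This is the Matlis dual of local duality \cite[Theorem 5.1]{VdB}, \cite[Theorem 2.11]{WY1}.
\item[(c)] $\Torreg(M)\leqslant\CMreg(M)+\Torreg(S)$ for every finitely generated $M\neq0$ \cite[Theorem 2.5]{Jo}, \cite[Theorem 5.2(2)]{WY1}.
\end{itemize}

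\begin{lemma}\label{layers}
Suppose that $R\gHom_A(\Lambda,A)\cong U[-d]$, where $U$ is concentrated in degree $-\ell$. Then $R\Gamma_A(A)$ lies in internal degrees $\leqslant-\ell$, and
$$R^p\Gamma_A(A)_{-\ell-m}\cong\operatorname{Ext}^{p-d}_\Lambda(A_m,U)\qquad\text{for all }m\geqslant0.$$
\end{lemma}
\begin{proof}
By change of rings, $(A_{\geqslant m}/A_{\geqslant m+1})^*\cong R\mathrm{Hom}_\Lambda(A_m,U)[-d]$, placed in internal degree $-\ell-m$. So the layers of $A/A_{\geqslant r}$ contribute to distinct internal degrees of $(A/A_{\geqslant r})^*$. Now let $r\to\infty$.
\end{proof}

\begin{theorem}\label{relative}
Suppose that $A$ is noetherian and has a balanced dualizing complex. Then the following are equivalent.
\begin{itemize}
\item[(1)] $A$ is a CM-algebra of dimension $d$ and $\ASreg(A)=0$.
\item[(2)] $A$ is projective over $\Lambda$ on both sides, $\pdim_A\Lambda<\infty$, and $R\gHom_A(\Lambda,A)\cong U[-d]$ for an invertible $\Lambda$-bimodule $U$ concentrated in one degree $-\ell$.
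\end{itemize}
\end{theorem}
\begin{proof}
Let $F_\bullet$ be the minimal resolution of ${}_A\Lambda$, and write $\tau_p=t_p(\Lambda)$. Then $F_0=A$, and $F_p$ lies in positive degrees for $p\geqslant1$.

(2) $\Rightarrow$ (1) By Lemma \ref{layers}, $A$ is CM of dimension $d$ and $\CMreg(A)=d-\ell$. The complex $F^*_\bullet$ is the minimal resolution of the right $A$-module $U$. Both $U$ and $A$ are projective right $\Lambda$-modules, so all syzygies of $U$ are $\Lambda$-projective. The projective cover of such a module is bijective in the initial degree. Hence the $q$th syzygy of $U$ lies in degrees $\geqslant q-\ell$. Therefore $\tau_{d-q}\leqslant\ell-q$, that is, $\Torreg(\Lambda)\leqslant\ell-d$. The spectral sequence
$$\Tor_i^\Lambda(\Tor_j^A(S,\Lambda),S)\Rightarrow\Tor^A_{i+j}(S,S)$$
gives $\Torreg(S)\leqslant\ell-d$. By Corollary \ref{nonneg}, $\ASreg(A)=0$.

(1) $\Rightarrow$ (2) Put $c=\Torreg(S)$ and $\ell=c+d$. Then $\sdeg H=-\ell$. Let $U=H_{-\ell}$, a sub-bimodule of $H$ killed by $A_{\geqslant1}$ on both sides. By (b), $\Tor^A_p(H,\Lambda)$ is $\Lambda$ for $p=d$ and zero otherwise.

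\smallskip
\emph{Step 1. We have $\tau_p\leqslant\ell$ for all $p$, and $\tau_p<\ell$ for $p<d$.}

This is the syzygy estimate from the proofs of \cite[Theorem 3.2]{KWZ1} and \cite[Theorem 6.6]{WY1}. By (c), $\tau_p\leqslant c+p$, which settles the case $p\leqslant d$. Let $p\geqslant d$, and let $\Omega^p$ be the $p$th syzygy of $\Lambda$. By (b) and dimension shifting, $R^q\Gamma_A(\Omega^p)=0$ for $q\neq d$. So $R^d\Gamma_A(\Omega^{p+1})$ embeds in $H\otimes_AF_p$, and $\CMreg(\Omega^{p+1})\leqslant d+\tau_p-\ell$. Now (c) gives $\tau_{p+1}\leqslant\Torreg(\Omega^{p+1})\leqslant\tau_p$.

\smallskip
\emph{Step 2. The bimodule $U$ is invertible, and $\tau_p<\ell$ for $p\neq d$.}

Let $Q_\bullet=(\Lambda\otimes_AF_\bullet)_\ell$. This is a minimal complex of projective $\Lambda$-modules with $Q_p=0$ for $p<d$. Let $V=H_d(Q_\bullet)=\Tor^A_d(\Lambda,\Lambda)_\ell$, a $\Lambda$-bimodule. Since $\sdeg H=-\ell$, Step 1 gives $(H\otimes_AF_\bullet)_0=U\otimes_\Lambda Q_\bullet$. So this complex has homology $\Lambda$ in degree $d$, and no other homology.

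By right exactness, $U\otimes_\Lambda V\cong\Lambda$. This isomorphism is left $\Lambda$-linear, and it is right $\Lambda$-linear by the naturality in (b). By (a), the same argument over $A^o$ involves the same $U$ and $V$, and gives $V\otimes_\Lambda U\cong\Lambda$. Hence $U$ and $V$ are invertible. As $U\otimes_\Lambda-$ is an equivalence, $Q_\bullet$ is a shifted minimal resolution of the projective module $V$. Thus $Q_p=0$ for $p\neq d$.

\smallskip
\emph{Step 3. We have $\Lambda^*\cong U[-d]$ and $\pdim_A\Lambda=d$.}

By (a), $\gExt^p_A(\Lambda,A)\cong\gExt^{p-d}_A(\Lambda,H)$. The left side lies in degrees $\geqslant-\ell$ by Step 1. The right side lies in degrees $\leqslant-\ell$, and in degrees $<-\ell$ if $p>d$. So it vanishes for $p\neq d$, and $\gExt^d_A(\Lambda,A)\cong\gHom_A(\Lambda,H)=U$.

Let $C=\coker(F^*_{d-1}\to F_d^*)$, which lies in degrees $\geqslant-\ell$. By Step 2, $(F^*_{d+1})_{-\ell}=0$, so $\gExt^d_A(\Lambda,A)=C_{-\ell}$. The projection $C\to C/C_{>-\ell}$ splits the inclusion of this submodule. By Lemma \ref{split}, $\Lambda=M'\oplus\Lambda e$ for an idempotent $e$, where $M'$ is perfect of projective dimension $d$ and $eU=\gExt^d_A(\Lambda e,A)=0$. Since $U$ is faithful, $e=0$.

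\smallskip
\emph{Step 4. Each $A_m$ is projective over $\Lambda$.}

We use induction on $m$. For $m\geqslant1$, the sequence
$$0\to(F_d)_m\to\cdots\to(F_1)_m\to A_m\to0$$
is exact. Each $(F_p)_m$ with $p\geqslant1$ is a sum of summands of left $\Lambda$-modules $A_r$ with $r<m$. So $\pdim_\Lambda A_m<\infty$. By Lemma \ref{layers} and the CM property, $\operatorname{Ext}^i_\Lambda(A_m,U)=0$ for $i>0$. Since $U$ is a progenerator, $A_m$ is a projective left $\Lambda$-module. The right side is symmetric.
\end{proof}

If $\Lambda$ is semisimple, condition (2) says that $A$ is AS-regular with equal Gorenstein parameters. In general it holds, for instance, for $\Lambda\otimes_kk[x_1,\dots,x_d]$ with any finite-dimensional algebra $\Lambda$.

\begin{example}\label{ex-nonCM}
Let $A=k[\varepsilon,x]/(\varepsilon^2,\varepsilon x)$ with $\deg\varepsilon=0$ and $\deg x=1$. This commutative graded local algebra has a balanced dualizing complex and satisfies the Auslander-Buchsbaum formula. The exact sequence $0\to k\to A\to k[x]\to0$ gives $a_0=0$ and $a_1=-1$. So $\CMreg(A)=0$, and $A$ is not CM. The first syzygy of $k$ is $k\oplus k[x](-1)$, and that of $k[x]$ is $k$. By induction $t_p\leqslant p$, so $\Torreg(k)=0$. Thus $\ASreg(A)=0$.

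Hence the CM condition cannot be removed from Theorem \ref{relative}. The example also shows that, in \cite[Theorem 6.10]{WY1}, semisimplicity of $A_0$ is needed even for the implication from $\ASreg(A)=0$ to the CM property.
\end{example}

\end{document}
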